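\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Rea}{Re}

\title[Calder\'on type problems with mixed boundary conditions]{A short proof of uniqueness for Calder\'on type problems with mixed boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Covi and R\"uland proved that for the operator $\nabla\cdot t^{1-2s}\nabla$, $s\in(\frac12,1)$, a bounded bulk potential and a bounded Robin coefficient on a flat, inaccessible boundary portion are both determined by a partial Dirichlet-to-Neumann map. We give a short, self-contained proof, which works for all $s\in(0,1)$. The two unknowns are treated as a single bounded potential with respect to the measure $dx\,(t^{1-2s}dt+\delta_0)$. Complex geometric optics solutions then come from a Fourier series and one estimate on the half-line, with no Carleman inequality, duality argument or density theorem. We also shorten the proof of their uniqueness theorem for localized potentials.
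\end{abstract}

\maketitle

\section{Introduction}

The classical Calder\'on problem \cite{SU87} and its fractional counterpart \cite{GSU20} are solved by different means: complex geometric optics (CGO) solutions in the first case, unique continuation in the second. The extension of Caffarelli and Silvestre \cite{CS07} brings the two together, because it turns a potential in a fractional equation into a Robin coefficient for a degenerate elliptic operator. Starting from this observation, Covi and R\"uland \cite{CR21} studied equations with one unknown in the bulk and another on an inaccessible part of the boundary. In this article we give short proofs of their two main theorems.

\subsection{A model setting}
\label{sec:model}

Let $\Omega\subset\R^n$ be a bounded $C^2$ domain and let $\Sigma_1,\Sigma_2\subset\p\Omega$ be disjoint, non-empty and relatively open. For real-valued $A\in L^\infty(\Omega,\R^n)$, $V\in L^\infty(\Omega)$ and $q\in L^\infty(\Sigma_1)$, with $A=0$ near $\p\Omega$, consider
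\begin{equation}
\label{eq:mag}
\begin{aligned}
L_{A,V}u:=(-i\nabla+A)^2u+Vu&=0 &&\text{in }\Omega,\\
\p_\nu u+qu&=0 &&\text{on }\Sigma_1,\\
u&=f &&\text{on }\Sigma_2,\\
u&=0 &&\text{on }\p\Omega\setminus(\Sigma_1\cup\Sigma_2).
\end{aligned}
\end{equation}
The measurements are $\Lambda_{A,V,q}:f\mapsto\p_\nu u|_{\Sigma_2}$. The first question of \cite{CR21} is the following.
\begin{itemize}
\item[(Q1)] If $A$ and $V$ are localized away from $\p\Omega$, does $\Lambda_{A,V,q}$ determine $dA$, $V$ and $q$?
\end{itemize}

\subsection{A degenerate problem with a flat inaccessible boundary}
\label{sec:deg}

For the second question we write points of $\R^{n+1}_+$ as $(x,t)$ with $x\in\R^n$ and $t>0$, and set
\[
w(t):=t^{1-2s},\qquad s\in(0,1).
\]
Now $\Omega\subset\R^{n+1}_+$ is a bounded smooth domain, $\Sigma_1$ is a non-empty, relatively open subset of $\p\Omega$ with $\overline{\Sigma_1}=\p\Omega\cap\{t=0\}$, and $\Sigma_2=\p\Omega\cap\{t>0\}$. For $V\in L^\infty(\Omega)$ and $q\in L^\infty(\Sigma_1)$, possibly complex-valued, consider
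\begin{equation}
\label{eq:deg}
\nabla\cdot w\nabla u+wVu=0\ \text{ in }\Omega,\qquad
\lim_{t\to0}w\,\p_tu+qu=0\ \text{ on }\Sigma_1.
\end{equation}
The measurements are $\Lambda_{s,V,q}:u|_{\Sigma_2}\mapsto w\,\p_\nu u|_{\Sigma_2}$.
\begin{itemize}
\item[(Q2)] Does $\Lambda_{s,V,q}$ determine $V$ and $q$, with no condition on their supports?
\end{itemize}
As in \cite{CR21}, zero is assumed not to be an eigenvalue of either mixed problem, so that the Dirichlet-to-Neumann maps exist. Their weak definitions are recalled in Section \ref{sec:weak}.

\subsection{Main results}

The answer to (Q1) is \cite[Theorem 1]{CR21}. (Numbers of statements and sections of \cite{CR21} refer to the arXiv version of June 2020.)

\begin{thm}
\label{thm:loc}
In the setting of Section \ref{sec:model}, let $n\geq3$ and let $\Omega_1\Subset\Omega$ be open with $\Omega\setminus\overline{\Omega_1}$ connected. Suppose that $A_j$ and $V_j$, $j=1,2$, vanish outside $\Omega_1$. If $\Lambda_{A_1,V_1,q_1}=\Lambda_{A_2,V_2,q_2}$, then $q_1=q_2$, $V_1=V_2$ and $dA_1=dA_2$.
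\end{thm}

In \cite{CR21} one has in addition $A_j\in C^1(\Omega_1)$, and $\Omega\setminus\overline{\Omega_1}$ is simply connected by the conventions of Section 2.3 there. Both that proof and ours end with the known full data theory of the magnetic Schr\"odinger operator. What we shorten is the reduction to it.

Our main contribution concerns (Q2), which is the harder part of \cite{CR21}. Here we use no previous result on inverse problems. The solutions we need are the following.

\begin{prop}
\label{prop:CGO}
In the setting of Section \ref{sec:deg}, let $s\in(0,1)$. Let $e_1,e_2\in\R^n$ be orthonormal, let $k\in\R^n$ be orthogonal to both, and let $\chi\in C_c^\infty([0,\infty))$ be constant near $0$. Put $\zeta=\tau(e_1+ie_2)$. For all large $\tau$ there is a weak solution $u\in H^1(\Omega,w)$ of \eqref{eq:deg} of the form
\[
u=e^{\zeta\cdot x}\big(e^{ik\cdot x}\chi(t)+r\big),\qquad
\|r\|_{L^2(\Omega,w)}+\|r\|_{L^2(\Sigma_1)}\leq C\tau^{-s},
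\]
where $C$ is independent of $\tau$.
\end{prop}

\begin{thm}
\label{thm:main}
In the setting of Section \ref{sec:deg}, let $n\geq3$ and $s\in(0,1)$. Let $V_1,V_2\in L^\infty(\Omega)$ and $q_1,q_2\in L^\infty(\Sigma_1)$. If $\Lambda_{s,V_1,q_1}=\Lambda_{s,V_2,q_2}$, then $V_1=V_2$ and $q_1=q_2$.
\end{thm}

For $s\in(\frac12,1)$ this is \cite[Theorem 2]{CR21}. The restriction there comes from the bound $\|r\|_{L^2(\Sigma_1)}=O(\tau^{1-2s})$, and simultaneous recovery at $s=\frac12$ is left open. We obtain the full range at no extra cost. We make no claim for $n=2$.

The proof rests on two observations. First, the pair $(V,q)$ is one bounded function with respect to $dx\,d\mu$, where $\mu=w\,dt+\delta_0$. It therefore suffices to invert the conjugated free operator in $L^2(dx\,d\mu)$ with small norm. Second, since $\zeta$ is tangential, a Fourier series in $x$ reduces this to an ordinary differential equation in $t$ with a complex parameter $z$. If that equation is posed on the whole half-line, scaling shows that its Neumann-to-Dirichlet map is a constant multiple of $z^{-s}$. This gives the required decay.

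\subsection{Connection to the literature}

The closest work is \cite{CR21}, to which the problems, the weak formulations and the use of tangential phases are due. There the CGO solutions are obtained by duality from a Carleman estimate with boundary terms. That argument also needs regularity theory for degenerate equations, an analysis near $\p\Sigma_1$, and a density theorem for star-shaped $\Sigma_1$. Lemmas \ref{lem:ode} and \ref{lem:green} below replace all of these.

The tools we combine are known. The overall scheme is that of Sylvester and Uhlmann \cite{SU87}, with Alessandrini's identity \cite{A88}. The Fourier series on a shifted lattice is H\"ahner's device \cite{H96}, and separation of variables on cylinders was used for CGO solutions by Kenig, Salo and Uhlmann \cite{KSU11}. The scaling argument for $z^{-s}$ is the one behind the extension theorem \cite{CS07}, continued to complex $z$. A related mechanism appears in spectral theory, in Thomas' method of complex quasi-momenta \cite{T73} and its application to periodic Robin conditions on a half-space \cite{F06}. The proof of Theorem \ref{thm:loc} is a dual form of the Runge argument in \cite{AU04,CR21}, and we claim no new idea for it.

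For $s=\frac12$ there are several neighbouring results. Isakov \cite{I07} treats a flat inaccessible boundary without a Robin coefficient by reflection, and P\"aiv\"arinta and Zubeldia \cite{PZ13} recover a bulk potential in a half-space with an impedance condition. CGO solutions with Neumann conditions are constructed in \cite{C15,BT25}. Even reflection turns $q$ into a potential carried by a hyperplane, and potentials carried by hypersurfaces are studied by Caro and Garc\'ia \cite{CG20} with other methods. For the recent solution of the local Calder\'on problem for uniformly elliptic equations see \cite{FK26} and the references there. None of these results is used below.

\subsection{Organization of the remainder of the article}

Section \ref{sec:not} fixes the function spaces and the weak formulations. Theorem \ref{thm:loc} is proved in Section \ref{sec:Q1}, which is independent of what follows it. Section \ref{sec:ode} contains the estimate on the half-line. In Section \ref{sec:CGO} we deduce Proposition \ref{prop:CGO} and Theorem \ref{thm:main}.

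\section{Notation and Auxiliary Results}
\label{sec:not}

\subsection{Function spaces}
\label{sec:spaces}

Functions are complex-valued, and the dot product on $\C^n$ is bilinear. For an open subset $O$ of $\R^{n+1}_+$ or of $(0,\infty)$, the space $H^1(O,w)$ consists of the $u\in H^1_{loc}(O)$ with $\int_O(|u|^2+|\nabla u|^2)\,w<\infty$.

Both $w$ and $1/w$ are integrable near $0$. By the Cauchy--Schwarz inequality, every $y\in H^1((0,\delta),w)$ is thus absolutely continuous on $[0,\delta]$, with $|y(0)|\leq|y(t)|+C\|y'\|_{L^2((0,\delta),w)}$. Squaring and integrating against $w$ gives
\begin{equation}
\label{eq:trace}
|y(0)|^2\leq C_{s,\delta}\int_0^\delta(|y|^2+|y'|^2)\,w\,dt.
\end{equation}
Applied on vertical lines, \eqref{eq:trace} yields a bounded trace $H^1(E\times(0,\delta),w)\to L^2(E)$ for every open $E\subset\R^n$.

Let $\Omega$ be as in Section \ref{sec:deg}. By smoothness, $\Sigma_1\times(0,\delta)\subset\Omega$ for some $\delta>0$, so functions in $H^1(\Omega,w)$ have traces in $L^2(\Sigma_1)$. Near each point of $\Sigma_2$ the weight is bounded above and below, so the usual trace is defined there. We set
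\[
X_s:=\{v\in H^1(\Omega,w):\ v|_{\Sigma_2}=0\}.
\]
\emph{The extension by zero of $v\in X_s$ belongs to $H^1(\R^{n+1}_+,w)$.} Indeed, weak differentiability is a local property in the open half-space, where this is the classical fact for unweighted $H^1$ functions with zero trace. The weighted integrals are unchanged by the extension.

\subsection{Weak formulations}
\label{sec:weak}

The forms below are those obtained from \eqref{eq:mag} and \eqref{eq:deg} by integration by parts. Other sign conventions for the potentials do not affect the theorems.

\subsubsection{The problem \eqref{eq:mag}}
Let $X:=\{v\in H^1(\Omega):v=0\text{ on }\p\Omega\setminus\Sigma_1\}$ and consider the Hermitian form
\[
B_{A,V,q}(u,v):=\int_\Omega(\nabla u+iAu)\cdot\overline{(\nabla v+iAv)}+Vu\overline v\,dx+\int_{\Sigma_1}qu\overline v\,dS.
\]
It is a compact perturbation of the $H^1$ scalar product, and zero is not an eigenvalue. By the Fredholm alternative, every bounded antilinear functional on $X$ equals $B_{A,V,q}(u,\cdot)$ for exactly one $u\in X$. If $\varphi,\psi\in H^1(\Omega)$ have traces compactly supported in $\Sigma_2$, the solution of \eqref{eq:mag} with $f=\varphi|_{\Sigma_2}$ is the $p\in\varphi+X$ with $B_{A,V,q}(p,\cdot)=0$ on $X$, and $\langle\Lambda_{A,V,q}\varphi,\psi\rangle=B_{A,V,q}(p,\psi)$.

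\subsubsection{The problem \eqref{eq:deg}}
On $[0,\infty)$ we introduce the measure
\[
\mu:=w\,dt+\delta_0.
\]
We merge the potentials into the function $W$ on $\R^n\times[0,\infty)$ which equals $V$ in $\Omega$, $q$ on $\Sigma_1$, and $0$ elsewhere. Then $W\in L^\infty(dx\,d\mu)$. Identifying the values of Sobolev functions at $t=0$ with their traces, we define the symmetric bilinear form
\begin{align*}
B_W(u,v)&:=\int_\Omega(\nabla u\cdot\nabla v-Vuv)\,w\,dx\,dt-\int_{\Sigma_1}quv\,dx\\
&\phantom{:}=\int_\Omega w\,\nabla u\cdot\nabla v\,dx\,dt-\int Wuv\,dx\,d\mu.
\end{align*}
A \emph{weak solution} of \eqref{eq:deg} is a $u\in H^1(\Omega,w)$ with $B_W(u,\cdot)=0$ on $X_s$. As in \cite[Section 7]{CR21}, the Dirichlet data are the classes $[u]\in H^1(\Omega,w)/X_s$. Each class contains exactly one weak solution $u$, and $\langle\Lambda_{s,V,q}[u],[v]\rangle=B_W(u,v)$ for $v\in H^1(\Omega,w)$.

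\begin{lem}[Alessandrini identity]
\label{lem:Aless}
Suppose that $\Lambda_{s,V_1,q_1}=\Lambda_{s,V_2,q_2}$, and let $u_j$ be a weak solution of \eqref{eq:deg} for $W_j$, $j=1,2$. Then
\[
\int(W_1-W_2)\,u_1u_2\,dx\,d\mu=0.
\]
\end{lem}

\begin{proof}
Let $\tilde u\in u_1+X_s$ be the weak solution for $W_2$. Then $B_{W_1}(u_1,u_2)=B_{W_2}(\tilde u,u_2)=B_{W_2}(u_1,u_2)$. The first equality is the hypothesis. The second holds because $u_2$ is a solution and $\tilde u-u_1\in X_s$.
\end{proof}

\section{Localized Potentials -- the Question (Q1)}
\label{sec:Q1}

We use the following full data theorem of Krupchyk and Uhlmann \cite[Theorem 1.1]{KU14}. \emph{Let $\Omega\subset\R^n$, $n\geq3$, be bounded and open, and let $A_j,V_j$ be bounded. If the sets}
\[
\{(u|_{\p\Omega},(\p_\nu+iA_j\cdot\nu)u|_{\p\Omega}):\ u\in H^1(\Omega),\ L_{A_j,V_j}u=0\},\qquad j=1,2,
\]
\emph{of weakly defined Cauchy data coincide, then $dA_1=dA_2$ and $V_1=V_2$ in $\Omega$.}

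\begin{proof}[Proof of Theorem \ref{thm:loc}]
Write $B_j=B_{A_j,V_j,q_j}$, $L_j=L_{A_j,V_j}$ and $D=\Omega\setminus\overline{\Omega_1}$. Fix a ball $U$ centred on $\Sigma_2$, disjoint from $\overline{\Omega_1}$, with $U\cap\p\Omega\subset\Sigma_2$. For $\psi\in C_c^\infty(D)\cup C_c^\infty(U)$ we have $B_j(h,\psi)=\int_\Omega\nabla h\cdot\nabla\overline\psi$. If $h\in X$ and this vanishes for all such $\psi$, then $h=0$ in $D$. Indeed, the zero extension of $h$ is harmonic in the connected set $D\cup U$ and vanishes on $U\setminus\overline\Omega$.

\medskip
\emph{Step 1: Transfer of solutions.} Let $u_1\in X$ satisfy $L_1u_1=0$ near $\overline{\Omega_1}$, and define $u_2\in X$ by
\begin{equation}
\label{eq:transfer}
B_2(u_2,v)=B_1(u_1,v)\qquad\text{for all }v\in X.
\end{equation}
We claim that $u_1=u_2$ in $D$. For $\varphi\in C_c^\infty(U)$ let $p_j\in\varphi+X$ satisfy $B_j(p_j,\cdot)=0$ on $X$. Since the Dirichlet-to-Neumann maps agree, the observation above applies to $p_1-p_2$. This function is therefore supported in $\overline{\Omega_1}$, and so $B_1(u_1,p_1-p_2)=0$. As $B_j$ is Hermitian, $B_j(u_j,p_j)=0$. Hence, by \eqref{eq:transfer},
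\[
B_j(u_j,\varphi)=B_j(u_j,\varphi-p_j)=B_1(u_1,\varphi-p_j),
\]
and the right hand side does not depend on $j$. Together with \eqref{eq:transfer} for $v\in C_c^\infty(D)$, this shows that the observation also applies to $u_1-u_2$.

\medskip
\emph{Step 2: The boundary potential.} Let $u_1$ and $v$ be smooth and supported in a small ball centred on $\Sigma_1$. By Step 1, \eqref{eq:transfer} reduces to $\int_{\Sigma_1}(q_1-q_2)u_1\overline v\,dS=0$. Thus $q_1=q_2$.

\medskip
\emph{Step 3: The bulk potentials.} Let $u\in H^1(\Omega)$ solve $L_1u=0$, and let $\eta\in C_c^\infty(\Omega)$ equal $1$ near $\overline{\Omega_1}$. Apply Step 1 to $u_1=\eta u$ and put $\tilde u=u_2+(1-\eta)u$. Then $\tilde u=u$ in $D$, and
\[
L_2\tilde u=L_1(\eta u)+L_1((1-\eta)u)=0\quad\text{in }\Omega.
\]
So every Cauchy datum of $L_1$ is one of $L_2$, and conversely by symmetry. The full data theorem concludes the proof.
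\end{proof}

\section{On a Resolvent Estimate on the Half-Line}
\label{sec:ode}

Let $H:=H^1((0,\infty),w)$. We denote the norms of $L^2(w\,dt)$ and $L^2(\mu)$ by $\|\cdot\|_w$ and $\|\cdot\|_\mu$, so that $\|y\|_\mu^2=\|y\|_w^2+|y(0)|^2$. By \eqref{eq:trace}, $H$ embeds continuously in $L^2(\mu)$. For $z\in\C$ we set
\[
b_z(y,v):=\int_0^\infty(y'v'+zyv)\,w\,dt.
\]

\begin{lem}
\label{lem:ode}
Let $\sigma:=|\Ima z|\geq1$ and $f\in L^2(\mu)$. There is a unique $y\in H$ with
\begin{equation}
\label{eq:ode}
b_z(y,v)=\int fv\,d\mu\qquad\text{for all }v\in H,
\end{equation}
and $\|y\|_\mu\leq C\sigma^{-s}\|f\|_\mu$, where $C$ depends only on $s$.
\end{lem}

\begin{proof}
\emph{Step 1: Solvability.} Any $z\in\C\setminus(-\infty,0]$ can be written as $|z|e^{2i\theta}$ with $|\theta|<\frac\pi2$, and then
\[
\Rea\big(e^{-i\theta}b_z(y,\overline y)\big)=\cos\theta\,\big(\|y'\|_w^2+|z|\,\|y\|_w^2\big).
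\]
By the Lax--Milgram theorem, $y\mapsto b_z(y,\cdot)$ is an isomorphism of $H$ onto its dual. It is affine in $z$, so its inverse is holomorphic on $\C\setminus(-\infty,0]$.

\medskip
\emph{Step 2: A point source.} Define $\phi_z\in H$ by $b_z(\phi_z,v)=v(0)$ for all $v\in H$. For $\lambda>0$ a change of variables gives $b_{\lambda^2}(y(\lambda\,\cdot),v(\lambda\,\cdot))=\lambda^{2s}b_1(y,v)$, whence $\phi_{\lambda^2}=\lambda^{-2s}\phi_1(\lambda\,\cdot)$. Therefore
\[
\phi_z(0)=\phi_1(0)\,z^{-s}
\]
for $z>0$, and by the identity theorem for all $z\in\C\setminus(-\infty,0]$. Now let $\sigma\geq1$. The imaginary part of $b_z(\phi_z,\overline{\phi_z})=\overline{\phi_z(0)}$ yields $\sigma\|\phi_z\|_w^2\leq|\phi_z(0)|\leq C\sigma^{-s}$. Since $s<1$, we obtain
\[
\|\phi_z\|_\mu^2\leq C(\sigma^{-1-s}+\sigma^{-2s})\leq C\sigma^{-2s}.
\]

\emph{Step 3: Conclusion.} Testing \eqref{eq:ode} with $\phi_z$ gives $y(0)=\int f\phi_z\,d\mu$, so $|y(0)|\leq C\sigma^{-s}\|f\|_\mu$. Testing with $\overline y$ and taking imaginary parts gives $\sigma\|y\|_w^2\leq\|f\|_\mu\|y\|_\mu$. Hence
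\[
\|y\|_\mu^2=\|y\|_w^2+|y(0)|^2\leq(\sigma^{-1}+C\sigma^{-s})\,\|f\|_\mu\|y\|_\mu.\qedhere
\]
\end{proof}

\section{Construction of CGOs -- the Question (Q2)}
\label{sec:CGO}

Fix $\ell$ with $\overline\Omega\subset\{|x|<\ell,\ t<\ell\}$. Complete $e_1,e_2$ to an orthonormal basis of $\R^n$ and use the corresponding coordinates. Put
\[
Q:=(-\ell,\ell)^n,\qquad Z:=Q\times(0,\infty),\qquad Y:=L^2(Q\times[0,\infty),dx\,d\mu).
\]
Functions $v\in X_s$ are extended by zero. By Section \ref{sec:spaces} they lie in $H^1(Z,w)$, and they vanish near $\p Q\times(0,\infty)$. Constants $C$ are independent of $\tau$.

\begin{lem}
\label{lem:green}
Let $\zeta=\tau(e_1+ie_2)$ with $\tau\geq\ell/\pi$. There is a linear operator $G:Y\to Y$ with $\|G\|\leq C\tau^{-s}$ such that, for every $f\in Y$, the function $Gf$ belongs to $H^1(Z,w)$, its values at $t=0$ are its trace, and
\begin{equation}
\label{eq:green}
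\int_Z w\,\nabla(e^{\zeta\cdot x}Gf)\cdot\nabla v\,dx\,dt=\int e^{\zeta\cdot x}fv\,dx\,d\mu\qquad\text{for all }v\in X_s.
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: Definition and bound.} The functions
\[
E_m(x):=(2\ell)^{-n/2}e^{im\cdot x},\qquad m\in\tfrac\pi\ell\big(\Z^n+\tfrac12e_1\big),
\]
form an orthonormal basis of $L^2(Q)$. Since $\zeta\cdot\zeta=0$,
\[
-\Delta_x(e^{\zeta\cdot x}E_m)=z_m\,e^{\zeta\cdot x}E_m,\qquad z_m:=|m|^2+2\tau m_2-2i\tau m_1.
\]
The shift of the lattice ensures that $|\Ima z_m|\geq\pi\tau/\ell\geq1$. Expand $f=\sum_mE_m(x)f_m(t)$ with $f_m\in L^2(\mu)$. Let $y_m$ solve \eqref{eq:ode} with parameter $z_m$ and right hand side $f_m$, and set
\[
Gf:=\sum_mE_m(x)\,y_m(t).
\]
Lemma \ref{lem:ode} and Parseval's identity give $\|Gf\|_Y\leq C\tau^{-s}\|f\|_Y$.

\medskip
\emph{Step 2: Finite energy.} We have $\Rea z_m\geq\frac12|m|^2-2\tau^2$. Testing the equation for $y_m$ with $\overline{y_m}$ and taking real parts thus gives
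\[
\|y_m'\|_w^2+\tfrac12|m|^2\|y_m\|_w^2\leq\|f_m\|_\mu\|y_m\|_\mu+2\tau^2\|y_m\|_w^2\leq C\tau^{2-2s}\|f_m\|_\mu^2.
\]
The terms $E_my_m$ are orthogonal in $H^1(Z,w)$, so the series also converges in that space. By continuity of the trace, the trace of its sum is $\sum_mE_my_m(0)$.

\medskip
\emph{Step 3: The equation.} For $v\in X_s$ the function $v_m(t):=\int_Qe^{\zeta\cdot x}E_m(x)v(x,t)\,dx$ belongs to $H$. Integrating by parts in $x$ and using \eqref{eq:ode}, we find
\[
\int_Zw\,\nabla(e^{\zeta\cdot x}E_my_m)\cdot\nabla v\,dx\,dt=b_{z_m}(y_m,v_m)=\int e^{\zeta\cdot x}E_mf_m\,v\,dx\,d\mu.
\]
Summing over $m$ proves \eqref{eq:green}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:CGO}]
Let $a:=e^{ik\cdot x}\chi(t)$, and define $g\in Y$ by
\[
g(x,t):=e^{ik\cdot x}\big(w^{-1}(w\chi')'-|k|^2\chi\big)\quad\text{for }t>0,\qquad g(x,0):=0.
\]
Neither $a$ nor $g$ depends on $\tau$. As $(\zeta+ik)\cdot(\zeta+ik)=-|k|^2$ and $\chi'$ vanishes near $0$, an integration by parts gives
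\begin{equation}
\label{eq:ampl}
\int_Zw\,\nabla(e^{\zeta\cdot x}a)\cdot\nabla v\,dx\,dt=-\int e^{\zeta\cdot x}gv\,dx\,d\mu\qquad\text{for all }v\in X_s.
\end{equation}
Multiplication by $W$ is bounded on $Y$, so $\|GW\|\leq\frac12$ for large $\tau$. A Neumann series then solves
\[
r=G\big(g+W(a+r)\big)
\]
in $Y$, with $\|r\|_Y\leq2\|G\|\,\|g+Wa\|_Y\leq C\tau^{-s}$. This is the asserted estimate, both in $\Omega$ and on $\Sigma_1$. Since $r$ lies in the range of $G$, the function $u:=e^{\zeta\cdot x}(a+r)$ belongs to $H^1(Z,w)$. Adding \eqref{eq:green} and \eqref{eq:ampl} yields
\[
\int_Zw\,\nabla u\cdot\nabla v\,dx\,dt=\int Wuv\,dx\,d\mu\qquad\text{for all }v\in X_s.
\]
Thus $u|_\Omega$ is a weak solution of \eqref{eq:deg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $k\in\R^n$ and $\chi\in C_c^\infty([0,\infty))$ constant near $0$, and let $\chi_0\in C_c^\infty([0,\infty))$ equal $1$ on $[0,\ell]$. Because $n\geq3$, there are orthonormal vectors $e_1,e_2$ orthogonal to $k$. We apply Proposition \ref{prop:CGO} to $W_1$ with the data $(e_1,e_2,k,\chi)$, and to $W_2$ with the data $(-e_1,-e_2,0,\chi_0)$. This gives solutions
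\[
u_1=e^{\zeta\cdot x}\big(e^{ik\cdot x}\chi(t)+r_1\big),\qquad u_2=e^{-\zeta\cdot x}(1+r_2)\qquad\text{in }\Omega.
\]
Insert them into Lemma \ref{lem:Aless} and let $\tau\to\infty$. The set $\Omega\cup\Sigma_1$ has finite measure for $dx\,d\mu$, and $r_1,r_2\to0$ in $L^2(\Omega\cup\Sigma_1,dx\,d\mu)$. Hence
\[
\int(W_1-W_2)\,e^{ik\cdot x}\chi(t)\,dx\,d\mu=0.
\]
As $k$ is arbitrary, the injectivity of the Fourier transform on $L^1(\R^n)$ shows that
\[
\int_\Omega(V_1-V_2)\,\psi(x)\chi(t)\,w\,dx\,dt+\chi(0)\int_{\Sigma_1}(q_1-q_2)\,\psi\,dx=0\qquad\text{for all }\psi\in C_c^\infty(\R^n).
\]
Letting $\chi$ range over $C_c^\infty((0,\infty))$ gives $V_1=V_2$. The choice $\chi=\chi_0$ then gives $q_1=q_2$.
\end{proof}

\begin{rmk}
For $s\geq\frac12$ the construction also yields the solutions of \cite[Proposition 1.2]{CR21}, whose amplitude is $e^{ik\cdot x+i\kappa t^{2s}}$ with $\kappa\in\R$. Take $\chi=e^{i\kappa t^{2s}}\chi_0$. Then $w^{-1}(w\chi')'$ is bounded, and \eqref{eq:ampl} holds if one sets $g(x,0):=2is\kappa\,e^{ik\cdot x}$. The rest of the proof is unchanged, and Step 2 of Lemma \ref{lem:green} gives $\|r\|_{H^1(\Omega,w)}\leq C\tau^{1-s}$.
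\end{rmk}

\begin{thebibliography}{KSU11}

\bibitem[A88]{A88} G.~Alessandrini, \emph{Stable determination of conductivity by boundary measurements}, Appl. Anal. \textbf{27} (1988), 153--172.

\bibitem[AU04]{AU04} H.~Ammari and G.~Uhlmann, \emph{Reconstruction of the potential from partial Cauchy data for the Schr\"odinger equation}, Indiana Univ. Math. J. \textbf{53} (2004), 169--183.

\bibitem[BT25]{BT25} L.~Busch and L.~Tzou, \emph{An inverse problem with partial Neumann data and $L^{n/2}$ potentials}, Inverse Probl. Imaging \textbf{19} (2025), 174--218.

\bibitem[CS07]{CS07} L.~Caffarelli and L.~Silvestre, \emph{An extension problem related to the fractional Laplacian}, Comm. Partial Differential Equations \textbf{32} (2007), 1245--1260.

\bibitem[CG20]{CG20} P.~Caro and A.~Garc\'ia, \emph{Scattering with critically-singular and $\delta$-shell potentials}, Comm. Math. Phys. \textbf{379} (2020), 543--587.

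\bibitem[C15]{C15} F.~J.~Chung, \emph{Partial data for the Neumann-to-Dirichlet map}, J. Fourier Anal. Appl. \textbf{21} (2015), 628--665.

\bibitem[CR21]{CR21} G.~Covi and A.~R\"uland, \emph{On some partial data Calder\'on type problems with mixed boundary conditions}, J. Differential Equations \textbf{288} (2021), 141--203; arXiv:2006.03252.

\bibitem[FK26]{FK26} A.~Feizmohammadi and K.~Krupchyk, \emph{Complex geometric optics and the local Calder\'on problem}, arXiv:2612.48908.

\bibitem[F06]{F06} R.~L.~Frank, \emph{On the Laplacian in the halfspace with a periodic boundary condition}, Ark. Mat. \textbf{44} (2006), 277--298.

\bibitem[GSU20]{GSU20} T.~Ghosh, M.~Salo and G.~Uhlmann, \emph{The Calder\'on problem for the fractional Schr\"odinger equation}, Anal. PDE \textbf{13} (2020), 455--475.

\bibitem[H96]{H96} P.~H\"ahner, \emph{A periodic Faddeev-type solution operator}, J. Differential Equations \textbf{128} (1996), 300--308.

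\bibitem[I07]{I07} V.~Isakov, \emph{On uniqueness in the inverse conductivity problem with local data}, Inverse Probl. Imaging \textbf{1} (2007), 95--105.

\bibitem[KSU11]{KSU11} C.~E.~Kenig, M.~Salo and G.~Uhlmann, \emph{Inverse problems for the anisotropic Maxwell equations}, Duke Math. J. \textbf{157} (2011), 369--419.

\bibitem[KU14]{KU14} K.~Krupchyk and G.~Uhlmann, \emph{Uniqueness in an inverse boundary problem for a magnetic Schr\"odinger operator with a bounded magnetic potential}, Comm. Math. Phys. \textbf{327} (2014), 993--1009.

\bibitem[PZ13]{PZ13} L.~P\"aiv\"arinta and M.~Zubeldia, \emph{The inverse Robin boundary value problem in a half-space}, arXiv:1311.6947.

\bibitem[SU87]{SU87} J.~Sylvester and G.~Uhlmann, \emph{A global uniqueness theorem for an inverse boundary value problem}, Ann. of Math. \textbf{125} (1987), 153--169.

\bibitem[T73]{T73} L.~E.~Thomas, \emph{Time dependent approach to scattering from impurities in a crystal}, Comm. Math. Phys. \textbf{33} (1973), 335--343.

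\end{thebibliography}

\end{document}
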